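\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\vt}{\widetilde{v}}
\newcommand{\mub}{\overline{\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title{Total collapse and a universal law for infinite time blow-up in quasilinear Keller--Segel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Neumann problem for the chemotaxis system
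\begin{align*}
 u_t&=\na\cdot((u+1)^{m-1}\na u)-\na\cdot(u(u+1)^{\sigma-1}\na v)\\
 \tau v_t&=\Delta v-v+u,\qquad \tau\in\{0,1\},
\end{align*}
in a ball of $\R^N$, $N\ge3$, is known to have solutions that blow up after infinite time if $m-\frac{N-2}N<\sigma\le0$. We determine the form of this blow-up. For radial solutions we prove:
\begin{itemize}
\item If $m-\sigma\ge-1$, then either the entire mass collapses into a Dirac measure, or no mass concentrates anywhere.
\item If $\sigma<0$ and $m-\sigma>-1$ (with one more explicit condition if $N\ge4$), then every collapsing solution satisfies $\|u(\cdot,t)\|_{L^\infty}\sim(|\sigma|t)^{1/|\sigma|}$ and is asymptotically constant on a shrinking ball.
\item In the whole blow-up range with $\sigma<0$, this law holds for a dense set of data. No solution, radial or not, in any smooth bounded domain grows faster.
\item If $m-\sigma<-1$ and $\tau=0$, the mass can concentrate on a sphere instead.
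\end{itemize}

\noindent\textbf{Keywords:} Keller--Segel; chemotaxis; infinite time blow-up; grow-up rate; Dirac mass; blow-up profile\\
\textbf{Math Subject Classification (2020):} 35B44, 35B40, 92C17, 35Q92, 35K59
\end{abstract}

\section{Introduction}

A chemotactic sensitivity that saturates or decays at high densities slows aggregation down, but need not stop it. In the Keller--Segel system
\begin{equation}\label{sys}
\begin{aligned}
 u_t&=\na\cdot(D(u)\na u)-\na\cdot(S(u)\na v)&&\text{in }\Om\times(0,\infty),\\
 \tau v_t&=\Delta v-v+u&&\text{in }\Om\times(0,\infty),\\
 \partial_\nu u&=\partial_\nu v=0&&\text{on }\partial\Om\times(0,\infty),\\
 u(\cdot,0)&=u_0,\quad \tau v(\cdot,0)=\tau v_0&&\text{in }\Om,
\end{aligned}
\end{equation}
where $\Om\subset\R^N$ is a smooth bounded domain, $\tau\in\{0,1\}$ and
\[
 D(u)=(u+1)^{m-1},\qquad S(u)=u(u+1)^{\sigma-1},
\]
no solution explodes in finite time if $\sigma\le0$, and yet many are unbounded if $m-\sigma<\frac{N-2}N$. These solutions were found by contradiction: a bounded solution would approach steady states, and their energy is too low for that. Such an argument does not say what the solutions do. Does a positive amount of mass aggregate, and perhaps all of it? Where, how fast, and in which shape? These questions are the subject of this article.

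We first review what is known, for $N\ge3$.

In the \textbf{fully parabolic system} ($\tau=1$), solutions are bounded if $m-\sigma>\frac{N-2}N$ (\cite{TW,ISY}), while balls admit unbounded solutions if $m-\sigma<\frac{N-2}N$ (\cite{Wvol}). For $\sigma>0$, finite time blow-up is studied in \cite{CS12,CS15,CF}. Blow-up after infinite time was discovered by Cie\'slak and Stinner \cite{CS12,CS15}. Winkler \cite{Witbu} proved that it occurs for a dense set of radial data in the full range $m-\frac{N-2}N<\sigma\le0$.

For the \textbf{parabolic-elliptic system} ($\tau=0$) the corresponding result is due to Lankeit \cite{L}, whose paper is our starting point. To the best of our knowledge, for neither value of $\tau$ has it been shown that one of these solutions concentrates any mass, or at which rate it grows.

More is known for the \textbf{J\"ager--Luckhaus system}, whose second equation is $0=\Delta v-\frac1{|\Om|}\io u+u$. There the mass accumulation function of a radial solution solves a closed scalar equation with a comparison principle (\cite{JL}). Using explicit subsolutions, Winkler showed for $\sigma<0$ that suitably concentrated data lead to aggregation of the whole mass at the origin, with $\|u(\cdot,t)\|_{L^\infty}$ lying between two multiples of $(t+1)^{1/|\sigma|}$ (\cite{Wagg}). For $\sigma=0$ he obtained exponential growth (\cite{Wexp}). These are the closest predecessors of our results, and we take from them the strategy of bounding the accumulated mass from below by comparison. Precise asymptotics of infinite time blow-up are also known for planar parabolic-elliptic models with $m=\sigma=1$ (\cite{KaS,DPDMW}), where the phenomenon is tied to one critical value of the mass.\\

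\textbf{Results.}
Throughout, we assume $N\ge3$, $\tau\in\{0,1\}$ and
\begin{equation}\label{range}
 \lambda:=-\sigma\ge0,\qquad \beta:=m-\sigma<\frac{N-2}N .
\end{equation}
The function $u_0\not\equiv0$ is nonnegative and H\"older continuous on $\overline\Om$. If $\tau=1$, we require that $u_0$ is Lipschitz and that $0\le v_0\in C^2(\overline\Om)$ with $\partial_\nu v_0=0$. Then \eqref{sys} has a global classical solution (\cite{L,Witbu}), which is radial if $\Om$ is a ball and the data are radial. It satisfies $u>0$, $v\ge0$ and $\io u(\cdot,t)=M:=\io u_0$ for $t>0$. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, and we measure the size of the data by a number $L\ge1$ such that
\begin{equation}\label{L}
 M\le L,\qquad \tau\|\Delta v_0-v_0+u_0\|_\infty\le L .
\end{equation}
If $\sigma<0$, we set
\[
 P(t):=(\lambda t)^{1/\lambda}.
\]
This function solves $P'=P^{1+\sigma}$, which is what remains of \eqref{sys} on a high plateau of $u$ if $-\Delta v$ is replaced by $u$. Our first result needs no symmetry.

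\begin{theorem}\label{thm:upper}
Let $\Om\subset\R^N$ be a bounded domain with smooth boundary and let $\sigma<0$. Then every solution of \eqref{sys} satisfies
$\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty/P(t)\le1$.
\end{theorem}

In the remaining results $\Om=B_R$ is a ball centred at the origin. We say that a solution \emph{collapses} if $u(\cdot,t)\overset{*}{\rightharpoonup}M\delta_0$, that is, if $\int_{B_r}u(\cdot,t)\to M$ as $t\to\infty$ for every $r\in(0,R)$. Our two main theorems state that aggregation is a matter of all or nothing, and that it follows one single law.

\begin{theorem}\label{thm:alt}
Let $\Om=B_R$, $\beta\ge-1$ and $\kappa_*:=\min\{2,\,N-\frac2{1-\beta_+}\}$, which is positive. Every radial solution of \eqref{sys} is such that $u$ is bounded in $(\Om\setminus B_r)\times(0,\infty)$ for each $r\in(0,R)$, and exactly one of the following holds:
\begin{itemize}
\item[(A)] The solution collapses.
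\item[(B)] The family $(u(\cdot,t))_{t\ge0}$ is uniformly integrable, and for every $\kappa\in(0,\kappa_*)$ there is $C>0$ such that $\int_{B_r}u(\cdot,t)\le Cr^\kappa$ for all $r\in(0,R)$ and $t\ge0$.
\end{itemize}
Moreover, for all $\kappa\in(0,\kappa_*)$ and $L\ge1$ there is $r_*>0$ such that a radial solution with \eqref{L} collapses as soon as
\begin{equation}\label{crit}
 \int_{B_r}u(\cdot,t_0)\ge r^\kappa\qquad\text{for one } r\in(0,r_*]\text{ and one }t_0\ge0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:law}
Let $\Om=B_R$, $\sigma<0$, $\beta>-1$ and
\begin{equation}\label{star}
 (1+\lambda)\big(6-N(1-\beta)\big)>2(1+\beta).
\end{equation}
Let $B(t)$ be the ball of volume $M/P(t)$ centred at the origin. Then every collapsing radial solution of \eqref{sys} satisfies
\begin{equation}\label{law}
 \frac{\|u(\cdot,t)\|_\infty}{P(t)}\to1\qquad\text{and}\qquad
 \big\|u(\cdot,t)-P(t)\mathbf 1_{B(t)}\big\|_1\to0\qquad\text{as }t\to\infty .
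\end{equation}
\end{theorem}

Condition \eqref{star} is automatic if $N=3$, and also if $N\ge4$ and $\beta\ge\frac{N-4}{N-2}$. Rate and profile in \eqref{law} depend neither on $m$, $\tau$ or $R$, nor on any feature of the data other than their mass. In three dimensions the two theorems combine as follows.

\begin{corollary}
Let $\Om=B_R\subset\R^3$, $\tau\in\{0,1\}$, $\sigma<0$ and $-1<m-\sigma<\frac13$. Then every radial solution of \eqref{sys} either is uniformly integrable or satisfies \eqref{law}.
\end{corollary}

If the data have a solid core, the law holds without any restriction on the exponents beyond \eqref{range} and $\sigma<0$. The mass of the core may be arbitrarily small.

\begin{theorem}\label{thm:core}
Let $\Om=B_R$ and $\sigma<0$. For all $\mu_0>0$ and $L\ge1$ there is $\rho_*>0$ such that \eqref{law} holds whenever the data are radial and satisfy \eqref{L} as well as
\begin{equation}\label{core}
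 \|u_0\|_\infty\le L\rho_0,\qquad \int_{B_r}u_0\ge\min\{\rho_0|B_r|,\mu_0\}\quad\text{for all }r\in(0,R)
\end{equation}
with some $\rho_0\ge\rho_*$. In particular, among the radial data $(u_0,\tau v_0)$, those leading to \eqref{law} contain a set that is open in $L^\infty\times W^{2,\infty}$ and dense in $L^1\times W^{1,1}$.
\end{theorem}

Theorem \ref{thm:alt}, in contrast, does not extend below the line $m-\sigma=-1$, which is therefore a second critical line of the parabolic-elliptic problem.

\begin{theorem}\label{thm:sphere}
Let $\Om=B_R$, $\tau=0$, $\beta<-1$ and $0<\eps<M$. For all sufficiently small $r_0>0$ the following holds. If $u_0$ is radial, has mass $M$ and is supported in $\{r_0\le|x|\le2^{1/N}r_0\}$, then $r^{-N}\int_{B_r}u(\cdot,t)$ is bounded for $r\in(0,R)$ and $t\ge0$, and there is $r_\infty\in[r_0,2^{1/N}r_0]$ such that
\[
 \liminf_{t\to\infty}\int_{\{||x|-r_\infty|<\delta\}}u(\cdot,t)\ge M-\eps\qquad\text{for every }\delta>0 .
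\]
\end{theorem}

Finally, we relate \eqref{crit} to the way in which blow-up is detected in \cite{L,Witbu}. The energy
\[
 \calF(u,v):=\frac12\io|\na v|^2+\frac12\io v^2-\io uv+\io G(u),\qquad G(\xi):=\int_1^\xi\!\int_1^\zeta\frac{D}{S}\,d\zeta\ge0,
\]
is nonincreasing along solutions (\cite{Wvol,L}). If $\tau=0$, then $v_0$ stands for $v(\cdot,0)$.

\begin{corollary}\label{cor:energy}
Let $\Om=B_R$, $N\le5$ and $-1\le\beta<\frac{N-2}{N+2}$. For every $L\ge1$ there is $C>0$ such that every radial solution with $\io(u_0+\tau v_0)\le L$ and $\calF(u_0,v_0)<-C$ collapses.
\end{corollary}

\begin{remark}
(i) The data constructed in \cite[Sections 4 and 5]{L} have bounded total mass and carry mass at least $c\eta^{N-\gamma}$ in $B_\eta$, where $\gamma>\max\{\frac{N+2}2,\frac2{1-\beta}\}$ and $\eta\searrow0$. If $N\le6$, then $N-\gamma<\kappa_*$. For such $N$ and all $\beta\in[-1,\frac{N-2}N)$, the solutions of \cite{L} therefore collapse when $\eta$ is small.

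(ii) We do not claim that solutions of type (B) are bounded. We also leave open the rate for $\sigma=0$ and the necessity of \eqref{star} for $N\ge4$.
\end{remark}

For \eqref{sys}, the accumulated mass does not solve a closed equation. In Section \ref{sec:signal} we use the boundedness of $S$ to show that $v_t$ is of lower order. It follows that the chemotactic field at radius $r$ is that of the enclosed mass, up to an error corresponding to a mass $O(r^{2-\eps})$, uniformly in time. In Section \ref{sec:collapse} we construct two barriers that tolerate this error and provide boundary values for each other: a travelling wave that carries mass inwards, and a profile that drains the rest of the ball. A third barrier yields the exact constant in Section \ref{sec:law}. Section \ref{sec:sphere} treats $\beta<-1$ by barriers of infinite slope.

\section{Estimates for the signal and the upper bound}\label{sec:signal}

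In this section $\Om$ is any smooth bounded domain. Unless we say otherwise, \eqref{L} is assumed, and constants $c,C>0$ and smallness conditions depend on the solution only through $L$. Note that $0\le S\le1$ and $m\le\beta<1-\frac2N$.

Let $\calA=-\Delta+1$ with Neumann conditions. We use the standard estimates (for the first see \cite[Lemma 1.3]{Wsg}; the second expresses analyticity)
\begin{align}
 \|e^{-t\calA}\psi\|_q+\sqrt t\,\|\na e^{-t\calA}\psi\|_q&\le Ct^{-\frac N2(\frac1p-\frac1q)}e^{-t/2}\|\psi\|_p,&&1\le p\le q\le\infty,\label{sg1}\\
 \|\calA e^{-t\calA}\psi\|_q+\|\Delta e^{-t\calA}\psi\|_q&\le Ct^{-1}e^{-t/2}\|\psi\|_q,&&1<q<\infty.\label{sg2}
\end{align}
As is done for models with local sensing in \cite{FJ}, we compare $v$ with $\vt:=\calA^{-1}u$. We put
\[
 z:=\vt-v,\qquad g(t):=\begin{cases}\tau\calA^{-1}u_t(\cdot,t),&t>0,\\ \tau(\Delta v_0-v_0+u_0),&t\le0.\end{cases}
\]
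If $\tau=0$, then $z=0$. If $\tau=1$, then $z_t+\calA z=g$ for $t>0$ and $\calA z(0)=g(0)$. In both cases
\begin{equation}\label{z}
 \tau v_t=\calA z,\qquad z(t)=\int_0^\infty e^{-t'\calA}g(t-t')\,dt' .
\end{equation}

\begin{lemma}\label{lem:g}
Let $q\in(1,\frac N{N-2})$ and $\theta:=1-\frac1{2N}$.
\begin{itemize}
\item[(i)] We have $\|\vt(t)\|_q+\|g(t)\|_q\le C$ for all $t\ge0$.
\item[(ii)] If $K\ge1$ and $u\le K$ in $\Om\times[0,t]$, then $\|\vt(t)\|_\infty+\|g(t)\|_\infty\le CK^\theta$.
\item[(iii)] If \eqref{L} is replaced by $\io(u_0+\tau v_0)\le L$, then (i) holds for $t\ge\frac12$, and $\|z(\frac12)\|_q\le C$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{sg1}, $\|\vt\|_q\le C\|u\|_1$ and $\|\vt\|_\infty\le C\|u\|_{2N}$, and in case (ii) we have $\|u\|_{2N}\le M^{1-\theta}K^\theta$. For the remaining claims let $\tau=1$. With $\varphi(\xi):=\int_0^\xi D\le C(1+\xi)^{1-2/N}$, the first equation of \eqref{sys} gives
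\[
 g=\calA^{-1}\varphi(u)-\varphi(u)-\calA^{-1}\na\cdot(S(u)\na v)\qquad\text{for }t>0 .
\]
Since $S\le1$, the estimate dual to \eqref{sg1} shows that
\begin{equation}\label{gq}
 \|g\|_{p_2}\le2\|\varphi(u)\|_{p_2}+C\|\na v\|_{p_1}\qquad\text{if }1<p_1\le p_2\le\infty\text{ and }\tfrac1{p_1}-\tfrac1{p_2}<\tfrac1N .
\end{equation}
If $u$ is continued to negative times by $\calA v_0=u_0-g(0)$, then $v(t)=\int_0^\infty e^{-t'\calA}u(t-t')\,dt'$. Hence \eqref{sg1} yields $\|\na v\|_{p}\le C$ for every $p<\frac N{N-1}$, and $\|\na v\|_\infty\le CK^\theta$ in case (ii). Moreover, $\varphi(u)$ is bounded in $L^{N/(N-2)}(\Om)$ by conservation of mass, and $\varphi(u)\le CK^\theta$ in case (ii). Thus \eqref{gq} gives (i) and (ii).

For (iii) we write $v(t)=e^{-t\calA}v_0+\int_0^te^{-t'\calA}u(t-t')\,dt'$. For $t\ge\frac12$ and $p<\frac N{N-1}$ this bounds $\|v\|_q$ and $\|\na v\|_p$ in terms of $\|v_0\|_1+M$, and we conclude as before.
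\end{proof}

Because $\theta<1$, the set on which $v_t$ is comparable to $\sup u$ is smaller than any negative power of $\sup u$. This outweighs the degeneracy of $D$ in a level set iteration.

\begin{lemma}\label{lem:step}
Let $\sigma<0$ and $\eps\in(0,1)$. There is $K_*\ge1$ with the following property. If $K\ge K_*$, $t_0\ge0$ and $u\le K$ in $\Om\times[0,t_0]$, then
\[
 u\le K+(1+3\eps)K^{1-\lambda}\qquad\text{in }\Om\times[0,t_0+1].
\]
\end{lemma}
\begin{proof}
Let $T\in(t_0,t_0+1]$ be maximal such that $u\le(1+\eps)K$ in $\Om\times[0,T]$, and let $Z:=\Om\times(t_0,T)$. By Lemma \ref{lem:g}, $\|g(t)\|_\infty\le CK^\theta$ for all $t\le T$. We split the source $g$ in \eqref{z} at time $t_0-1$. Using \eqref{sg2} for the earlier part and maximal $L^p$ regularity (\cite{HP}) for the later one, we get $\|\tau v_t\|_{L^p(Z)}\le C_pK^\theta$ for every $p\in(1,\infty)$. With $q:=N+2$ and $p>q$, the function $h:=(\tau|v_t|-\eps K)_+$ therefore satisfies
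\begin{equation}\label{h}
 \iint_Zh^q\le(\eps K)^{q-p}\iint_Z|\tau v_t|^p\le C_pK^{q-(1-\theta)p}.
\end{equation}

For $\ell\ge0$ let $\rho(t):=K+\ell+(1+2\eps)K^{1-\lambda}(t-t_0)$, $y:=(u-\rho)_+$ and $Y:=\int_\rho^{\rho+y}S$. Since $S(\xi)\le\xi^{-\lambda}$, we have $0\le Y\le K^{-\lambda}y$. Also $-\Delta v=u-v-\tau v_t\le(1+2\eps)K+h$ in $Z$. Hence
\[
 \frac12\frac d{dt}\io y^2+\io D(u)|\na y|^2=-\io Y\Delta v-\rho'\io y\le\io yh\qquad\text{in }(t_0,T).
\]
Here $y(\cdot,t_0)=0$ and $D(u)\ge(3K)^{m-1}$. Let $r:=\frac{2(N+2)}N$ and let $a(\ell)$ be the measure of $\{y>0\}\cap Z$. The embedding of $L^\infty L^2\cap L^2W^{1,2}$ into $L^r(Z)$, whose constant is uniform for $T-t_0\le1$, shows that
\[
 \|y\|_{L^r(Z)}^2\le CK^{1-m}\iint_Zyh\le CK^{1-m}\|y\|_{L^r(Z)}\|h\|_{L^q(Z)}\,a(\ell)^{1-\frac1r-\frac1q}.
\]
Consequently,
\[
 a(\ell')\le\Big(\frac{CK^{1-m}\|h\|_{L^q(Z)}}{\ell'-\ell}\Big)^r a(\ell)^{1+\frac2N}\qquad\text{for }\ell'>\ell\ge0 .
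\]
As $a(0)\le|\Om|$, Stampacchia's lemma \cite[Lemma II.B.1]{KiS} gives $a(\ell)=0$ for all $\ell>CK^{1-m}\|h\|_{L^q(Z)}$. If we fix $p$ large in \eqref{h} and then take $K_*$ large, this applies to $\ell=\eps K^{1-\lambda}$. The asserted bound thus holds up to time $T$. For large $K_*$ it is smaller than $(1+\eps)K$, so that $T=t_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $K_0:=\max\{K_*,\|u_0\|_\infty\}$ and $K_{n+1}:=K_n+(1+3\eps)K_n^{1-\lambda}$. By Lemma \ref{lem:step}, $u\le K_n$ in $\Om\times[0,n]$. We have $K_n\to\infty$, and therefore $K_{n+1}^\lambda-K_n^\lambda\to(1+3\eps)\lambda$. As $\eps$ is arbitrary, the claim follows.
\end{proof}

The differences $K_{n+1}^\lambda-K_n^\lambda$ are bounded independently of $K_0\ge1$. For $\sigma<0$ we have thus also shown that
\begin{equation}\label{unif}
 u\le C\big(1+\|u_0\|_\infty^\lambda+t\big)^{1/\lambda}\qquad\text{in }\Om\times[0,t]\text{ for all }t\ge0 .
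\end{equation}

\section{The accumulated mass -- and total collapse}\label{sec:collapse}

From now on $\Om=B_R$ and $(u,v)$ is radial. We use the volume $s=|B_r|\in[0,|\Om|]$ as spatial variable and define
\[
 w(s,t):=\int_{B_r}u(\cdot,t),\qquad f(s,t):=w(s,t)+|\partial B_r|\,v_r(r,t),\qquad Q(s):=|\partial B_r|^2=c_Ns^{2-\frac2N}.
\]
Then $w_s=u$, $w(0,t)=0$ and $w(|\Om|,t)=M$. In particular, $w$ is nondecreasing in $s$. We further let
\[
 H(\xi):=\frac{D(\xi)}{S(\xi)}=\frac{(1+\xi)^\beta}\xi,\qquad \Gamma(\xi):=\int_1^\xi H(\zeta)\,d\zeta,\qquad \Pi(\xi):=\int_0^\xi\zeta H(\zeta)\,d\zeta .
\]
The function $\Pi$ maps $[0,\infty)$ onto itself exactly if $\beta\ge-1$; this is the origin of the second critical line. Integrating the first equation of \eqref{sys} over $B_r$, we find that
\begin{equation}\label{weq}
 w_t=S(w_s)\,\calB[w],\qquad\text{where}\quad\calB[W]:=Q\,H(W_s)W_{ss}+W-f .
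\end{equation}
We regard $f$ as a given function. All we need to know about it is the following.

\begin{lemma}\label{lem:f}
For every $a\in(0,\frac2N)$ there is $C_a>0$ such that
\begin{equation}\label{f1}
 |f(s,t)|\le e(s):=C_as^a\qquad\text{for all }s\in(0,|\Om|),\ t>0 .
\end{equation}
If \eqref{L} is replaced by $\io(u_0+\tau v_0)\le L$, this remains true for $t\ge1$. Furthermore, under \eqref{L}, for every $\eps\in(0,1)$ there is $C>0$ such that
\begin{equation}\label{f2}
 |f(s,t)|\le CK^\theta s^{1-\eps}\qquad\text{if }K\ge1\text{ and }u\le K\text{ in }\Om\times[0,t].
\end{equation}
\end{lemma}
\begin{proof}
Since $v=\vt-z$, we have $f=\int_{B_r}\vt-\int_{B_r}\Delta z$. Let $q\in(1,\infty)$, $q'=\frac q{q-1}$, and let $y=e^{-t'\calA}\psi$ for a radial $\psi\in L^q(\Om)$. By \eqref{sg2} and H\"older's inequality, $J(r):=\int_{B_r}\Delta y=|\partial B_r|y_r(r)$ satisfies
\begin{equation}\label{J1}
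 |J(r)|\le Cr^{N/q'}(t')^{-1}e^{-t'/2}\|\psi\|_q .
\end{equation}
If $t'<r^2$, put $h:=\sqrt{t'}$ and $E:=B_r\setminus B_{r-h}$. We average the inequality $|J(r)|\le|J(r')|+\int_E|\Delta y|$ over $r'\in(r-h,r)$ and use \eqref{sg1} and \eqref{sg2} to obtain
\begin{equation}\label{J2}
 |J(r)|\le\int_E\big(h^{-1}|\na y|+|\Delta y|\big)\le C\big(\sqrt{t'}\,r^{N-1}\big)^{1/q'}(t')^{-1}\|\psi\|_q .
\end{equation}
We insert \eqref{J2} for $t'<r^2$ and \eqref{J1} for $t'\ge r^2$ into \eqref{z}. This gives
\[
 |f(s,t)|\le Cs^{1/q'}(1+|\log s|)\Big(\|\vt(t)\|_q+\sup_{t'\le t}\|g(t')\|_q\Big).
\]
Now \eqref{f1} follows from Lemma \ref{lem:g} (i) with $q$ close to $\frac N{N-2}$, and \eqref{f2} follows from Lemma \ref{lem:g} (ii) with $q$ large. For the statement on $t\ge1$ we start the variation of constants formula for $z$ at time $\frac12$, estimate the contribution of $z(\frac12)$ by \eqref{J1}, and use Lemma \ref{lem:g} (iii).
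\end{proof}

\begin{lemma}\label{lem:comp}
Let $0\le s_1<s_2\le|\Om|$ and $0\le t_1<t_2$. Let $W$ be continuous on $[s_1,s_2]\times[t_1,t_2]$, and let it be $C^1$, and piecewise $C^2$ in $s$, in $(s_1,s_2)\times(t_1,t_2]$. Assume that $W\le w$ for $t=t_1$, for $s=s_1$ and for $s=s_2$. Assume also that
\[
 W_t\le S(W_s)\calB[W]
\]
at all points of $(s_1,s_2)\times(t_1,t_2]$ where $W>w$ and $W_s>0$, for at least one of the one-sided values of $W_{ss}$. Then $W\le w$. The condition at $s_1$ may be replaced by $W_s\to\infty$ as $s\searrow s_1$.

The analogous statement holds for supersolutions, for which the condition at $s_2$ may be replaced by $W_s\to\infty$ as $s\nearrow s_2$.
\end{lemma}
\begin{proof}
Suppose that $\exp(-2t)(W-w)$ has a positive maximum. Since $w_s$ is bounded on the rectangle, either version of the boundary conditions places this maximum in $(s_1,s_2)\times(t_1,t_2]$. There $W_s=w_s>0$, and $W_{ss}\le w_{ss}$ from both sides. By \eqref{weq},
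\[
 2(W-w)\le(W-w)_t\le S(w_s)\big(\calB[W]-\calB[w]\big)\le W-w,
\]
which is impossible. Supersolutions are treated in the same way.
\end{proof}

We also apply this lemma, on consecutive time intervals, to functions that are only piecewise $C^1$ in time. Before constructing barriers, we rule out blow-up away from the origin by Kruzhkov's device of doubling the space variable \cite{K}.

\begin{lemma}\label{lem:away}
If $\beta\ge-1$ and $s_1\in(0,\frac12|\Om|)$, then $w_s$ is bounded in $[2s_1,|\Om|]\times[0,\infty)$, by a constant that may depend on the solution.
\end{lemma}
\begin{proof}
Choose $0\le\psi\in C^2([s_1,|\Om|])$ with $\psi(s_1)=M$ and $\psi=0$ on $[2s_1,|\Om|]$. Let $\xi_0:=\max\{2,\|u_0\|_\infty,2\max|\psi'|\}$. For $\Lambda>0$ let $\omega$ solve
\[
 \omega'=\Pi^{-1}\big(\Pi(\xi_0)+\Lambda(M-\omega)\big),\qquad\omega(0)=0,
\]
up to the point $d$ at which $\omega(d)=M$. Then $\omega'\ge\xi_0$ and $H(\omega')\omega''=-\Lambda$. We consider
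\[
 X:=w(s,t)-w(s',t)-\omega(s-s')-\psi(s')\qquad\text{for }s_1\le s'\le s\le|\Om|,\ s-s'\le d,\ 0\le t\le T .
\]
We have $X\le0$ if $t=0$, $s=s'$, $s-s'=d$ or $s'=s_1$. Suppose that $X$ has a positive maximum. There $w_s(s',t)=\omega'-\psi'\in[\frac12\omega',2\omega']$ and $w_{ss}(s',t)\ge-\omega''-\psi''$, so that $H(w_s)w_{ss}\ge c\Lambda-2\max|\psi''|$ at $(s',t)$. If $s<|\Om|$, then similarly $H(w_s)w_{ss}\le-\Lambda$ at $(s,t)$, whereas $w_t(s,t)=0$ if $s=|\Om|$. Now $Q\ge Q(s_1)$, and $w-f$ is bounded. If $\Lambda$ is large, independently of $T$, then \eqref{weq} gives $w_t(s',t)>0\ge w_t(s,t)$. This contradicts $X_t\ge0$. Hence $X\le0$, and so $w_s\le\omega'(0)$ on $[2s_1,|\Om|]$.
\end{proof}

The competition between diffusion and attraction, for a mass $\mu$ in a volume $s$, is measured by
\begin{equation}\label{j}
 \mu^{\gamma-1}s^{1-\frac2N-\gamma}=\Big(\frac{s^{j(\gamma)}}\mu\Big)^{1-\gamma},\qquad j(\gamma):=1-\frac2{N(1-\gamma)} .
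\end{equation}
The function $j$ is continuous, decreasing and positive on $(-\infty,1-\frac2N)$. We put
\[
 b_*:=\min\Big\{\frac2N,j(\beta_+)\Big\}=\frac{\kappa_*}N,\qquad b^*:=\min\Big\{\frac2N,j(\beta)\Big\}\ge b_* ,
\]
and note that $b_*\le j(0)=1-\frac2N$. Our first barrier shows that mass which stays in a small ball moves further inwards, almost without loss.

\begin{lemma}\label{lem:wave}
Let $\beta\ge-1$ and $b\in(0,b^*)$. There is $\delta>0$ such that the following holds for all sufficiently small $s_0$ and all $\mu\ge s_0^b$. If $w(s_0,t)\ge\mu$ for $t\in[t_0,t_1]$, then the inequality
\[
 w(\tfrac{s_0}2,t)\ge(1-s_0^\delta)\mu
\]
holds
\begin{itemize}
\item[(i)] for all $t\in[t_0+T,t_1]$, where $T:=256\,\frac{s_0}\mu\big(1+\Pi^{-1}(\mu^2/Q(s_0))\big)^{1+\lambda}$;
\item[(ii)] for all $t\in[t_0,t_1]$, provided that $w(\frac{s_0}4,t_0)\ge\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
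Let $Q_0:=Q(s_0)$ and $k(W):=(W+\frac\mu2)(\mu-W)/(4Q_0)$. The solution of
\[
 \Phi'=\Pi^{-1}(k(\Phi)),\qquad\Phi(0)=0,
\]
is increasing on $\R$ and takes values in $(-\frac\mu2,\mu)$. It satisfies $\Phi'\le\rho:=\Pi^{-1}(\mu^2/Q_0)$ and $H(\Phi')\Phi''=k'(\Phi)$.

We use $W(s,t):=\Phi(s-y(t))$ for $s\in[\frac{s_0}4,s_0]$, where $\frac{Q_0}{16}\le Q\le Q_0$. Since $k'(W)=(\frac\mu2-2W)/(4Q_0)$, we have
\[
 Qk'(W)+W\ge\begin{cases}\frac\mu{128}-\frac W{32}+W,&0\le W\le\frac\mu4,\\[2pt] \frac\mu8-\frac W2+W,&\frac\mu4\le W\le\mu.\end{cases}
\]
By \eqref{f1} with $a>b$, we have $f\le\frac\mu{256}$ if $s_0$ is small. Hence $\calB[W]\ge\frac\mu{256}$ wherever $W\ge0$. As $S(\Phi')\ge\Phi'(1+\rho)^{-1-\lambda}$, the differential inequality of Lemma \ref{lem:comp} holds if $0\le-y'\le s_0/T$.

For (i) we take $y(t)=\max\{s_0-\frac{s_0}T(t-t_0),\frac{s_0}4\}$, so that $W(\cdot,t_0)\le0$. For (ii) we take $y\equiv\frac{s_0}4$ and use $W<\mu\le w(\cdot,t_0)$. In both cases $W\le0$ at $\frac{s_0}4$ and $W<\mu\le w$ at $s_0$. Therefore $w(\frac{s_0}2,t)\ge\Phi(\frac{s_0}4)$ at the stated times.

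It remains to estimate this number. Let $\eps:=8Q_0\Pi(4\mu/s_0)/\mu^2$. If $\Phi(\frac{s_0}4)<(1-\eps)\mu$, then $k(\Phi)\ge\eps\mu^2/(8Q_0)$ and hence $\Phi'\ge4\mu/s_0$ on $[0,\frac{s_0}4]$, which contradicts $\Phi<\mu$. Thus $\Phi(\frac{s_0}4)\ge(1-\eps)\mu$. Choose $\gamma\in(\beta,1-\frac2N)$ with $j(\gamma)>b$. Since $\Pi(\xi)\le C\xi^{1+\gamma}$ for $\xi\ge1$, \eqref{j} gives $\eps\le Cs_0^{(j(\gamma)-b)(1-\gamma)}$. Any positive $\delta<(j(\gamma)-b)(1-\gamma)$ will do.
\end{proof}

The second barrier works in the opposite direction: a core that persists attracts everything else. It is available for every $\beta<\frac{N-2}N$.

\begin{lemma}\label{lem:outer}
Let $b\in(0,b_*)$ and $\Lambda\ge1$. The following holds for all sufficiently small $s_0$ whenever $s_0^b\le\mu\le\mub\le\min\{M,\Lambda\mu\}$.
\begin{itemize}
\item[(i)] If $w(\frac{s_0}2,t)\ge\mu$ on $[t_0,t_1]$ and $w(\frac{s_0}2,t_0)\ge\mub$, then $w(s_0,t)\ge\mub-s_0$ on $[t_0,t_1]$.
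\item[(ii)] If $w(\frac{s_0}2,t)\ge\mu$ for all $t\ge t_0$, then $w(s_0,t)\ge\mub-s_0$ for all large $t$.
\end{itemize}
\end{lemma}
\begin{proof}
We use \eqref{f1} with $a\in(b,b_*)$, so that $e\le\frac\mu4$ on $(0,s_0]$ for small $s_0$. Let $\rho:=4\Lambda\mu/s_0$. We define $U:=\rho$ on $[\frac{s_0}2,\frac{3s_0}4]$ and
\begin{equation}\label{U}
 \Gamma(U(s)):=\Gamma(\rho)+\int_{3s_0/4}^s\frac{e-\mu/2}Q\qquad\text{for }s\in[\tfrac{3s_0}4,|\Om|].
\end{equation}
The integral is nonpositive for $s\le s_0$. As $a<1-\frac2N$, for $s\ge s_0$ it is at most
\[
 -c\mu s_0^{\frac2N-1}+Cs_0^{a+\frac2N-1}\le-\tfrac c2\mu s_0^{\frac2N-1}.
\]
Since $\Gamma(0+)=-\infty$, the function $U$ is well defined and positive. Choose $\gamma\in(\beta_+,1-\frac2N)$ with $j(\gamma)>b$. By \eqref{j}, $\Gamma(\rho)\le C\rho^\gamma\le\frac c4\mu s_0^{2/N-1}$ for small $s_0$. Because $\Gamma(\xi)\ge2\log\xi$ for $\xi\le1$, it follows that $U\le\exp(-\frac c8s_0^{b+2/N-1})$ on $[s_0,|\Om|]$. Hence $\int_{s_0}^{|\Om|}U\le s_0$ for small $s_0$.

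On $[\frac{s_0}2,|\Om|]$ we consider $W(s,t):=\zeta(t)-\int_s^{|\Om|}U$ with $\zeta\le\mub$. Then $W\le M$ at $s=|\Om|$, and $W\le\mub-\Lambda\mu\le0$ at $s=\frac{s_0}2$. Wherever $W>w$, we have $W>\mu$. At such points $\calB[W]\ge\frac\mu2$: on $[\frac{s_0}2,\frac{3s_0}4]$ because $f\le\frac\mu4$, and beyond because $QH(U)U'=e-\frac\mu2$. So Lemma \ref{lem:comp} is applicable if $\zeta'\le\nu:=\frac\mu2\min S(U)$, and $\nu$ is positive. We take $\zeta\equiv\mub$ for (i), and $\zeta(t)=\min\{\nu(t-t_0),\mub\}$ for (ii).
\end{proof}

\begin{lemma}\label{lem:atom}
Suppose that there is $\mu>0$ such that, for each $s\in(0,|\Om|)$, we have $w(s,t)\ge\mu$ for all large $t$. Then the solution collapses.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:outer} (ii) with $\mub=M$, $\Lambda=M/\mu$ and arbitrarily small $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
We first show that \eqref{crit} implies collapse. Fix $b\in(\frac\kappa N,b_*)$, and let $s_0:=4|B_r|$ and $\mu_0:=r^\kappa$, so that $w(\frac{s_0}4,t_0)\ge\mu_0$. We take $r_*$ so small that Lemma \ref{lem:wave} and Lemma \ref{lem:outer} with $\Lambda=4$ apply at all scales up to $s_0$, that $\frac{\mu_0}4\ge s_0^b\ge s_0$, and that
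\begin{equation}\label{prod}
 \prod_{i\ge0}\big(1-(2^{-i}s_0)^\delta\big)\ge\frac12 .
\end{equation}
We claim that $w(s_0,t)>\frac{\mu_0}2$ for all $t\ge t_0$. Otherwise there is a first time $t_1>t_0$ with $w(s_0,t_1)=\frac{\mu_0}2$. Lemma \ref{lem:wave} (ii) gives $w(\frac{s_0}2,t)\ge\frac{\mu_0}4$ on $[t_0,t_1]$. Lemma \ref{lem:outer} (i), with $\mu=\frac{\mu_0}4$ and $\mub=\mu_0$, then gives $w(s_0,t_1)\ge\mu_0-s_0\ge\frac34\mu_0$, a contradiction.

Next we apply Lemma \ref{lem:wave} (i) successively at $s_0,\frac{s_0}2,\frac{s_0}4,\dots$ By \eqref{prod}, for each $i$ we obtain $w(2^{-i}s_0,t)\ge\frac{\mu_0}4$ for all large $t$. By Lemma \ref{lem:atom} the solution collapses.

Every solution satisfies \eqref{L} for some $L$, and $u$ is bounded away from the origin by Lemma \ref{lem:away}. If the solution does not collapse, then \eqref{crit} fails for every $\kappa\in(0,\kappa_*)$, which gives the estimate in (B). Together with Lemma \ref{lem:away}, that estimate implies uniform integrability. Clearly (A) and (B) exclude each other.
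\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:energy}]
By the assumptions on $N$ and $\beta$, we can choose $\kappa\in(\frac{N-2}2,\kappa_*)$. In deriving collapse from \eqref{crit}, we used \eqref{L} only through \eqref{f1} for $t\ge t_0$. By Lemma \ref{lem:f}, the criterion is therefore valid with $t_0=1$ under the present hypothesis. Hence a solution that does not collapse satisfies $w(s,1)\le Cs^{\kappa/N}$. Lemma \ref{lem:g} and H\"older's inequality give $\int_{B_r}\vt\le Cs^{\kappa/N}$ as well. So at $t=1$,
\[
 \io|\na\vt|^2=\int_0^{|\Om|}\frac1Q\Big(w-\int_{B_r}\vt\Big)^2ds\le C\int_0^{|\Om|}s^{\frac{2\kappa+2}N-2}\,ds\le C,
\]
and $\io\vt^2\le C$ by Poincar\'e's inequality. Since $\vt$ minimizes $\calF(u,\cdot)$ and $G\ge0$, we conclude that
\[
 \calF(u_0,v_0)\ge\calF(u(\cdot,1),v(\cdot,1))\ge-\frac12\io\big(|\na\vt|^2+\vt^2\big)(\cdot,1)\ge-C.\qedhere
\]
\end{proof}

\section{Identifying rate and profile}\label{sec:law}

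In this section $\sigma<0$. We note that $S$ is decreasing on $[\frac1\lambda,\infty)$ and that $S(k\xi)\ge k^{-\lambda}S(\xi)$ for $k\ge1$.

\subsection{A subsolution with almost optimal slope}

Our third barrier describes a plateau whose height solves $\rho'=\rho S(\rho)$ up to a small loss.

\begin{lemma}\label{lem:fan}
There is $c_0>0$ such that for all $\eta\in(0,\frac18]$ and $\mu>0$ the following holds if $s_2$ is sufficiently small, depending on $\eta$ and $\mu$. Let $s_1\in[0,s_2)$, and let $\rho$ satisfy
\begin{equation}\label{rho}
 \rho'=(1-3\eta)\rho S(\rho)\quad\text{on }[t_1,t_2],\qquad\rho(t_1)\ge\tfrac1\lambda,\qquad\rho(t_2)s_1\le\tfrac\mu4 .
\end{equation}
Assume that $w(s_2,t)\ge\mu$ on $[t_1,t_2]$ and that $w(s,t_1)\ge\min\{2\rho(t_1)s,\mu\}$ on $[s_1,s_2]$. Assume further that one of the following conditions holds in $(s_1,s_2)\times(t_1,t_2]$:
\begin{itemize}
\item[(a)] $f\le\eta w$;
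\item[(b)] $s_1=0$ and $f\le\min\{\frac{\eta\mu}2,\ \eta\rho s+c_0\rho^\beta s^{1-1/N}\}$.
\end{itemize}
Then $w(s,t)\ge\min\{\rho(t)(s-s_1),(1-\eta)\mu\}$ in $[s_1,s_2]\times[t_1,t_2]$.
\end{lemma}
\begin{proof}
Define
\[
 \Psi(x):=\begin{cases}x,&0\le x\le1-\eta,\\ 1-\eta\big(\frac{1-\eta}x\big)^{\frac{1-\eta}\eta},&x>1-\eta.\end{cases}
\]
This function is $C^1$, increasing, concave and less than $1$. It satisfies $x\Psi'\le\Psi$, and $x\Psi''=-\Psi'/\eta$ for $x>1-\eta$. With $y:=s-s_1$ we set
\[
 \chi:=y+y^{1+\frac1N},\qquad x:=\frac{\rho(t)\chi}\mu,\qquad W:=\mu\Psi(x),\qquad\xi:=W_s=\rho\chi'\Psi'(x).
\]
For small $s_2$ we have $1\le\chi'\le2$ and $(\chi')^\lambda\le1+\eta$. Hence
\[
 \min\{\rho y,(1-\eta)\mu\}\le W\le\min\{2\rho y,\mu\}.
\]
So $W\le w$ on the parabolic boundary, and it suffices to verify the differential inequality of Lemma \ref{lem:comp}. Using the right-sided derivative at $x=1-\eta$, we compute
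\begin{equation}\label{diff}
 QH(\xi)W_{ss}=Q\,(1+\xi)^\beta\Big(\frac{\chi''}{\chi'}-\frac{\chi'}{\eta\chi}\mathbf 1_{\{x\ge1-\eta\}}\Big).
\end{equation}

If $x<1-\eta$, then $\rho\le1+\xi\le(2+\lambda)\rho$ and $\chi''/\chi'\ge\frac1{2N}s^{1/N-1}$. Therefore \eqref{diff} is at least $c_0\rho^\beta s^{1-1/N}$, with $c_0>0$ depending only on $N$, $m$ and $\sigma$. Also $W\ge\rho y$ in this region.

If $x\ge1-\eta$, then $W\ge\frac\mu2$ and $y\ge\frac{7\mu}{16\rho}\ge s_1$. Thus $\chi'/\chi\le4/s$ and $\xi=\mu x\Psi'\chi'/\chi\le4\mu/s$. As $\beta_+<1-\frac2N$, for small $s_2$ the expression \eqref{diff} is at least
\[
 -\frac C\eta s^{1-\frac2N}\Big(1+\frac{4\mu}s\Big)^{\beta_+}\ge-\frac{\eta\mu}2\ge-\eta W .
\]
In both regions, either of (a) and (b) now gives $\calB[W]\ge(1-2\eta)W$ wherever $W>w$.

On the other hand, $W_t=(1-3\eta)S(\rho)\mu x\Psi'(x)$. If $\xi\ge\frac1\lambda$, then $S(\xi)\ge S(\rho\chi')\ge S(\rho)/(1+\eta)$, so that
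\[
 W_t\le(1-3\eta)(1+\eta)S(\xi)W\le(1-2\eta)S(\xi)W .
\]
If $\xi<\frac1\lambda$, then $x>1-\eta$, so that $W\ge\frac\mu2$, and $S(\xi)\ge(1+\frac1\lambda)^{\sigma-1}\xi$. In this case, for small $s_2$,
\[
 W_t\le\mu x\Psi'(x)=\frac{\xi\chi}{\chi'}\le s_2\xi\le(1-2\eta)S(\xi)W.\qedhere
\]
\end{proof}

The law \eqref{law} thus holds as soon as $w$ dominates $f$ down to a small fraction of the volume $1/P$.

\begin{lemma}\label{lem:profile}
Let the solution collapse. Assume that for every $\eta\in(0,1)$ there is $s_2>0$ such that, for all large $T$,
\begin{equation}\label{dom}
 |f(s,t)|+s\le\eta w(s,t)\qquad\text{for all }s\in\Big[\frac\eta{P(T)},s_2\Big],\ t\in[\eta T,T].
\end{equation}
Then \eqref{law} holds.
\end{lemma}
\begin{proof}
Let $0<\eta\le\min\{\frac18,\frac\lambda2,\frac M5\}$ and $\mu:=M-\eta$, and decrease $s_2$ as required by Lemma \ref{lem:fan}. For large $T$ we take $s_1=\eta/P(T)$, $t_1=\eta T$, $t_2=T$, and solve the equation in \eqref{rho} with $\rho(t_1)=\frac1\lambda$. From $(\rho^\lambda)'=(1-3\eta)\lambda(\frac\rho{1+\rho})^{1+\lambda}$ we see that
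\[
 \frac{\rho(T)}{P(T)}\to k_\eta:=\big((1-3\eta)(1-\eta)\big)^{1/\lambda}<1\qquad\text{as }T\to\infty .
\]
For large $T$, therefore, $\rho(T)s_1\le\eta\le\frac\mu4$. By collapse, $w(s_2,t)\ge\mu$ for $t\ge\eta T$. Finally, \eqref{dom} gives both (a) and $w(s,t_1)\ge s/\eta\ge2\rho(t_1)s$. Lemma \ref{lem:fan} yields
\[
 \liminf_{T\to\infty}w\Big(\frac M{P(T)},T\Big)\ge\min\{k_\eta,1-\eta\}(M-\eta).
\]
Letting $\eta\searrow0$, we find $\int_{B(t)}u(\cdot,t)\to M$. This implies $\liminf_{t\to\infty}\|u(\cdot,t)\|_\infty/P(t)\ge1$, and Theorem \ref{thm:upper} completes the first part of \eqref{law}. As $u$ and $P\mathbf 1_{B(t)}$ have the same mass,
\[
 \frac12\|u-P\mathbf 1_{B(t)}\|_1=\io(u-P\mathbf 1_{B(t)})_+\le\int_{\Om\setminus B(t)}u+M\Big(\frac{\|u\|_\infty}P-1\Big)_+\to0.\qedhere
\]
\end{proof}

\subsection{Arbitrary collapsing solutions}

A collapsing solution might a priori be a thin shell around an almost empty cavity. To exclude this, we use Lemma \ref{lem:wave} once more, but deliberately give up mass at each step. Lighter waves are less dense and hence faster. Under \eqref{star} they reach the volume $1/P(T)$ long before time $T$.

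\begin{proof}[Proof of Theorem \ref{thm:law}]
Let $b\in(0,b^*)$. We have $1+\Pi^{-1}(y)=(1+(1+\beta)y)^{1/(1+\beta)}$, and $s^{2b}/Q(s)\ge1$ for small $s$ because $b<\frac2N\le1-\frac1N$. So for $s_0=s$ and $\mu=s^b$, the waiting time in Lemma \ref{lem:wave} (i) is at most $Cs^{-p(b)}$, where
\[
 p(b):=\frac{1+\lambda}{1+\beta}\Big(2-\frac2N-2b\Big)+b-1 .
\]
From $2-\frac2N-2j(\beta)=(1+\beta)(1-j(\beta))$ we get $p(j(\beta))=\lambda(1-j(\beta))<\lambda$. The inequality $p(\frac2N)<\lambda$ is equivalent to \eqref{star}. Thus $p(b^*)<\lambda$, and we can fix $b\in(0,b^*)$ and $p\in(0,\lambda)$ with $p(b)\le p$.

Let $s_0$ be so small that Lemma \ref{lem:wave} applies at all scales up to $s_0$, that $s_0^b<M$ and that $1-s_0^\delta\ge2^{-b}$. By collapse there is $t_0$ with $w(s_0,t)\ge s_0^b$ for $t\ge t_0$. Induction with Lemma \ref{lem:wave} (i) shows that
\[
 w(2^{-n}s_0,t)\ge(2^{-n}s_0)^b\qquad\text{for }t\ge t_0+C\sum_{i<n}(2^{-i}s_0)^{-p}.
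\]
By monotonicity in $s$, therefore,
\[
 w(s,t)\ge(s/2)^b\qquad\text{for all }s\in(0,s_0]\text{ and }t\ge t_0+Cs^{-p}.
\]
Let $\eta\in(0,1)$. For $s\ge\eta/P(T)$ we have $t_0+Cs^{-p}\le t_0+C\eta^{-p}T^{p/\lambda}\le\eta T$ if $T$ is large. By \eqref{f1} with $a\in(b,\frac2N)$, we also have $|f|+s\le\eta(s/2)^b$ for small $s$. Hence \eqref{dom} holds, and Lemma \ref{lem:profile} applies.
\end{proof}

\subsection{Data with a solid core}

If the centre is filled from the start, Lemma \ref{lem:fan} (b) can take the place of the travelling wave.

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $\eta_0:=\frac18$ and $\mu:=\frac{\mu_0}2$. We fix $s_0\le\frac{\mu_0}4$ so small that $f\le\frac{\eta_0\mu}2$ for $s\le s_0$, that Lemma \ref{lem:fan} applies with $\eta=\eta_0$ and $s_2=s_0$, and that Lemma \ref{lem:outer} applies with the masses $\frac{\mu_0}4$ and $\mu_0$. These choices do not depend on $\rho_0$.

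Let $\rho'=(1-3\eta_0)\rho S(\rho)$ with $\rho(0)=\frac{\rho_0}2\ge\max\{1,\frac1\lambda\}$. Then $c\le(\rho^\lambda)'\le\lambda$, so that \eqref{unif} and \eqref{core} give $u\le C\rho(t)$ in $\Om\times[0,t]$. Choose $\eps\in(0,\frac1N)$ such that $\delta:=1-\theta-N\eps(1-\beta)$ is positive. By \eqref{f2} and Young's inequality,
\begin{equation}\label{fcore}
 |f|\le C\rho^\theta s^{1-\eps}=C\rho^{-\delta}(\rho s)^{1-N\eps}\big(\rho^\beta s^{1-\frac1N}\big)^{N\eps}\le C\rho^{-\delta}\big(\rho s+\rho^\beta s^{1-\frac1N}\big).
\end{equation}
If $\rho_*$ is large, condition (b) of Lemma \ref{lem:fan} therefore holds at all times. We also require $\rho_*s_0\ge2\mu_0$, so that $w(\frac{s_0}2,0)\ge\mu_0$.

On every interval $[0,t_1]$ on which $w(s_0,\cdot)\ge\frac{\mu_0}2$, Lemma \ref{lem:fan} gives
\begin{equation}\label{wcore}
 w(s,t)\ge\min\Big\{\rho(t)s,\frac{\mu_0}4\Big\}\qquad\text{for }s\le s_0 .
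\end{equation}
In particular $w(\frac{s_0}2,\cdot)\ge\frac{\mu_0}4$ on $[0,t_1]$, and Lemma \ref{lem:outer} (i) shows that $w(s_0,t_1)\ge\frac34\mu_0$. By continuity, \eqref{wcore} holds for all $t\ge0$. Since $\rho(t)\to\infty$, the solution collapses by Lemma \ref{lem:atom}.

We now verify \eqref{dom} for given $\eta$. Where $\rho(t)s\ge\frac{\mu_0}4$, it follows from \eqref{f1} and \eqref{wcore} if $s_2$ is small. At the remaining points of the rectangle in \eqref{dom} we use $\rho(t)\ge c\eta^{1/\lambda}P(T)$ and \eqref{fcore} to get
\[
 \frac{|f|+s}w\le C\rho^{\theta-1}s^{-\eps}+\frac1\rho\le C_\eta P(T)^{\theta-1+\eps}.
\]
This tends to zero as $T\to\infty$, because $\eps<N\eps(1-\beta)<1-\theta$. Lemma \ref{lem:profile} gives \eqref{law}.

Finally, let arbitrary radial data and $\mu_0>0$ be given. For large $\rho_0$ choose a smooth, radially nonincreasing function $\widehat u$ with mass $\mu_0$ and $0\le\widehat u\le2\rho_0$, supported in the centred ball of volume $\mu_0/\rho_0$. Add $\widehat u$ to $u_0$ and, if $\tau=1$, add $\calA^{-1}\widehat u$ to $v_0$. This leaves $\tau(\Delta v_0-v_0+u_0)$ unchanged and moves the data by $O(\mu_0)$ in $L^1\times W^{1,1}$. The new data, and all radial data close to them in $L^\infty\times W^{2,\infty}$, satisfy \eqref{L} and \eqref{core} with $\frac{\rho_0}2$, $\frac{\mu_0}2$ and a number $L$ independent of $\rho_0$. Taking $\rho_0$ large proves the last assertion.
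\end{proof}

\section{Concentration on a sphere. Proof of Theorem \ref{thm:sphere}}\label{sec:sphere}

Now let $\tau=0$ and $\beta<-1$, so that both $\Gamma(\infty)$ and $\Pi(\infty)$ are finite. The profile \eqref{U} can then start from infinite density and still have small mass. This makes the passage of mass through a sphere almost irreversible.

\begin{lemma}\label{lem:trap}
Let $0<\mu\le\frac M2$. The following holds for all sufficiently small $s_0$. If $s_1\in[s_0,3s_0)$ and $w(s_1,t_0)\ge\mub\ge2\mu$ for some $t_0\ge0$, then
\begin{itemize}
\item[(i)] $w(s_1,t)\ge\mub-\mu$ for all $t\ge t_0$;
\item[(ii)] $\liminf_{t\to\infty}w(s,t)\ge M-\mu$ for all $s>s_1$.
\end{itemize}
\end{lemma}
\begin{proof}
We use \eqref{f1} with $a\in(0,b_*)$, and take $s_0$ so small that $e\le\frac\mu4$ on $(0,4s_0]$. For $y\in[s_0,3s_0]$ we define $U_y$ on $(y,|\Om|]$ by
\[
 \Gamma(U_y(s))=\Gamma(\infty)+\int_y^s\frac{e-\mu/2}Q .
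\]
As in the proof of Lemma \ref{lem:outer}, $U_y$ is well defined for small $s_0$, and $U_y\le\exp(-cs_0^{2/N-1})<1$ on $[4s_0,|\Om|]$. On $(y,4s_0]$ it decreases from $+\infty$, and
\[
 -\Pi(U_y)'=U_y\,\frac{\mu/2-e}Q\ge\frac{\mu\,U_y}{4Q(4s_0)} .
\]
Hence $\int_y^{4s_0}U_y\le4Q(4s_0)\Pi(\infty)/\mu$, and so $\int_y^{|\Om|}U_y\le\mu$ for small $s_0$.

For (i) we take $W(s):=\mub-\int_s^{|\Om|}U_{s_1}\ge\mu$ on $[s_1,|\Om|]$. This function satisfies $\calB[W]\ge\frac\mu2$, lies below $w$ for $t=t_0$ and for $s=|\Om|$, and has infinite slope at $s_1$. Lemma \ref{lem:comp} gives $w\ge W$.

For (ii) let $y\in(s_1,3s_0]$ and $\rho:=\max\{1,M/(y-s_1)\}$. Put $U:=\rho$ on $[s_1,y]$ and $U:=\min\{U_y,\rho\}$ on $(y,|\Om|]$, and define
\[
 W(s,t):=\min\{\nu(t-t_0),M\}-\int_s^{|\Om|}U,\qquad\nu:=\tfrac\mu2\min S(U)>0 .
\]
Then $W\le0$ for $s=s_1$ and for $t=t_0$, and $W\le M$. By (i), wherever $W>w$ we have $W>\mu$ and hence $\calB[W]\ge\frac\mu2$. Lemma \ref{lem:comp} gives $w(y,t)\ge M-\mu$ for large $t$.
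\end{proof}

The degradation term $-v$ creates a weak outward field inside a shell. For $\beta<-1$ this field suffices to keep the mass away from the centre.

\begin{lemma}\label{lem:cavity}
Let $M>0$. If $s_0$ is sufficiently small, $w(s_0,0)=0$ and $w(2s_0,0)=M$, then
\[
 w(s,t)\le Cs_0^{\frac2N-1}s\qquad\text{for all }s\le s_0\text{ and }t\ge0 ,
\]
with $C$ independent of $s_0$.
\end{lemma}
\begin{proof}
Let $B$ be the centred ball of volume $2s_0$. Lemma \ref{lem:trap} (i) gives $\int_Bu\ge\frac M2$ at all times. Let $E$ be the fundamental solution of $-\Delta+1$ in $\R^N$, and let $v_1:=E*(u\mathbf 1_B)$. We have $v_1\le C$ on $\partial\Om$ and $v\ge0$, so the maximum principle yields $v\ge v_1-C$ in $\Om$. As $E(x)\ge c|x|^{2-N}$ for $|x|\le2R$, it follows for small $s_0$ that $v\ge2V$ in $B$, where $V:=c_1s_0^{2/N-1}$ with some $c_1>0$ depending on $M$. Since $\tau=0$,
\[
 f(s,t)=\int_{B_r}v\ge2Vs\qquad\text{for }s\le s_0 .
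\]
We define $W(s):=\int_0^sU$ on $[0,s_0]$, where
\[
 \Gamma(\infty)-\Gamma(U(s))=\int_s^{s_0}\frac{Vs'}{Q(s')}\,ds'=c_2V\big(s_0^{2/N}-s^{2/N}\big).
\]
Then $U$ increases to $\infty$ as $s\nearrow s_0$, and $QH(W_s)W_{ss}=Vs$. From $\Gamma(\infty)-\Gamma(\xi)\le\xi^\beta/|\beta|$ we get $U\le C(V(s_0^{2/N}-s^{2/N}))^{1/\beta}$. Because $\frac1\beta>-1$, this is integrable, and
\[
 \frac{W(s_0)}{Vs_0}\le\frac CV\big(Vs_0^{2/N}\big)^{1/\beta}=C's_0^{\frac{(N-2)(1-\beta)-2}{N|\beta|}} .
\]
The last exponent is positive, since $N\ge3$ and $\beta<-1$. For small $s_0$, convexity therefore gives $W\le Vs$, and hence $\calB[W]=Vs+W-f\le0$. By the supersolution part of Lemma \ref{lem:comp}, $w\le W\le Vs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $s_0:=|B_{r_0}|$ and $\mu:=\frac\eps3$. Lemma \ref{lem:cavity} gives the first assertion. It also shows that $w(s_0,t)\le Cs_0^{2/N}<2\mu$ for all $t$ if $s_0$ is small. Hence
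\[
 s_\infty:=\inf\{s\mid w(s,t)\ge2\mu\text{ for some }t\ge0\}
\]
belongs to $[s_0,2s_0]$. For $s<s_\infty$ we have $w(s,t)<2\mu$ at all times. For $s>s_\infty$, Lemma \ref{lem:trap} (ii) gives $\liminf_{t\to\infty}w(s,t)\ge M-\mu$. The claim follows with $|B_{r_\infty}|=s_\infty$.
\end{proof}

\end{document}
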